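\documentclass[11pt,twoside]{article}

\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,booktabs,enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\setlist{noitemsep}

\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\B}{\mathrm{B}}
\newcommand{\BB}{\mathfrak{B}}
\newcommand{\alg}{\mathfrak{a}}
\newcommand{\hL}{\widehat{\Lambda}}
\newcommand{\hU}{\widehat{U}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GW}{GW}
\DeclareMathOperator{\K}{K}
\DeclareMathOperator{\HP}{HP}
\DeclareMathOperator{\DM}{DM}
\DeclareMathOperator{\SH}{SH}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
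\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Sec}{Sec}
\DeclareMathOperator{\Sol}{Sol}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Rep}{\mathbf{Rep}}
\DeclareMathOperator*{\colim}{colim}

\numberwithin{equation}{subsection}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[subsection]
\theoremstyle{plain}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\theoremstyle{remark}
\newtheorem{example}[definition]{Example}

\title{\textsc{unstable adams operations on motivic classifying spaces over the rationals}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct unstable Adams operations on the motivic classifying spaces of $\GL_n$, $\SL_n$ and $\Sp_{2m}$ over $\Q$, in all the degrees that topology allows. It follows that for $q$ prime to $n!$ the operation $\psi^q$ lifts from $\K_0$ to projective modules of rank $n$ over all commutative $\Q$-algebras, and there is a similar lift from Hermitian K-theory to symplectic modules.
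\end{abstract}
\tableofcontents

\section{Introduction}

Hornbostel, Rohrbach and Zibrowius \cite{HRZ} determine all virtual orthogonal and symplectic bundles on the motivic classifying space of a symplectic group. Write $\GW^\pm=\GW^+\oplus\GW^-$ for the Grothendieck-Witt ring of symmetric and alternating forms. Their result is a Hermitian version of the Atiyah-Segal theorem.

\begin{theorem}[\cite{HRZ}]
Over a field of characteristic different from two, $\GW^\pm(\B\Sp_{2m})$ is the completion of $\GW^\pm(\Rep(\Sp_{2m}))$ at the augmentation ideal.
\end{theorem}

This is a stable statement. It does not say which virtual bundles are actual bundles, or in other words which maps exist between the classifying spaces themselves. In topology the completion theorem is a main tool for that question \cite{AM}, and the basic example is due to Sullivan \cite{Sul}. If $V$ is the standard representation of $\mathrm U(n)$ and $q$ is prime to $n!$, then the virtual representation $\psi^q(V)$ is the class of a bundle of rank $n$ on $\B\mathrm U(n)$. For $n,q\geq 2$ this bundle does not come from a representation. Such \emph{unstable Adams operations} exist for every compact connected Lie group when $q$ is prime to the order of the Weyl group \cite{Fri,Wil}, and for no other $q>0$ \cite{Ish}. For simple groups they account for all non-trivial self-maps, up to automorphisms of the group \cite{JMO}.

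In algebraic geometry, Frobenius provides such an operation when $q$ is a power of the characteristic. In characteristic zero, Adams operations are available on algebraic and Hermitian K-theory \cite{FH}, where the rank of a bundle is not controlled. Asok, Fasel and Hopkins \cite{AFH19} use $p$-local methods to construct motivic bundles of small rank. More recently Asok, Bachmann and Hopkins have compared algebraic and topological bundles on cellular complex varieties by means of Wilson spaces, see \cite[\S1.5]{ABH26}. Over $\C$, the existence of unstable Adams operations should be regarded as a consequence of their theory and of the topological results above. A comparison with complex topology does not control the field of definition, however. Even on one finite stage of the classifying space it only yields a bundle over some number field, which may depend on the stage.

We show that the operations exist over $\Q$, and hence over every base of characteristic zero. Let $\mathcal H(\Q)$ be the unstable motivic homotopy category. The following theorem is proved as Corollary~\ref{cor:main}.

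\begin{theorem}\label{thm:intro}
Let $n\geq2$, and let $G$ be $\GL_n$, $\SL_n$ or (for even $n$) $\Sp_n$ over $\Q$, with standard representation $V$ and Weyl group $W$. For a positive integer $q$, there is a map
\[
\Psi^q\colon \B G\longrightarrow \B G\quad\text{in }\mathcal H(\Q)
\qquad\text{with}\qquad (\Psi^q)^*[V]=\psi^q[V]\quad\text{in }\K_0(\B G)
\]
if and only if $q$ is prime to $|W|$. For $G=\GL_n$ it can be chosen such that $\det (\Psi^q)^*V\cong(\det V)^{\otimes q}$. For $G=\Sp_n$ it can be chosen such that $(\Psi^q)^*[V]=\psi^q[V]$ holds in $\GW^-(\B\Sp_n)$.
\end{theorem}

The theorem has a consequence whose statement involves no homotopy theory.

\begin{corollary}\label{cor:intro}
Let $q\geq 1$ be prime to $n!$. There is an operation $P\mapsto\Psi^qP$ on isomorphism classes of projective modules of rank $n$ over commutative $\Q$-algebras, compatible with base change, such that
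\[
[\Psi^qP]=\psi^q[P]\ \text{ in }\K_0,\qquad \det\Psi^qP\cong(\det P)^{\otimes q}.
\]
If $q$ is prime to $2\cdot m!$, there is likewise an operation on isometry classes of symplectic modules of rank $2m$ which lifts $\psi^q$ on $\GW^-$.
\end{corollary}

The Galois symmetry used by Sullivan acts on the base field, so it does not directly give a map over $\Q$. Our strategy is to let it act on a group instead. For each prime $p$ dividing $|W|$ we consider the group of unitary matrices over $\Z[1/p,\mu_{p^\infty}]$. This group has enough elements to build a finite complex $F$ of homogeneous spaces of $G$. The automorphism $\zeta\mapsto\zeta^q$ induces \emph{algebraic} homomorphisms on all stabilizers of $F$, and therefore a map $[F/G]\to\B G$. This map is defined over $\Q$ because the cyclotomic Galois group is abelian. We then prove that $F$ has the $p$-local motive of a point. For odd $p$ it is necessary to discard some components of $F(\R)$. The motivic Freudenthal theorem \cite{ABH23} then shows that the map descends $p$-locally to $\B G$, and the resulting maps for the different primes can be glued.

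The plan of replacing $\B G$ by a complex of subgroups with toral identity component is that of Jackowski, McClure and Oliver \cite{JMO}. We also take ideas from Dwyer \cite{Dwy} on collections of subgroups, and from Broto, Levi and Oliver \cite{BLO} on discrete approximations. The proofs of acyclicity in topology use continuous group actions and do not take a Galois action into account. We argue by reduction modulo an auxiliary prime.

\medskip

Two intermediate results may be useful elsewhere. Theorem~\ref{thm:acyclic} is a motivic homology decomposition of $\B G$ over $\Q$. Its proof shows that $\B G$ has the same mod $p$ motive as the classifying stack of an infinite union of finite groups of Lie type with Galois action. This is a motivic form of theorems of Quillen \cite{Qui72} and Friedlander-Mislin \cite{FM}. For earlier work on Chow rings and motives of finite groups of Lie type see \cite{Gui,Tot}.

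\section{The $p$-subgroups of some classical groups}\label{sec:groups}

From now on $G$ is either $\GL_n$ or $\Sp_n$ with $n=2m$, and $n\geq2$. The group $\SL_n$ returns in Corollary~\ref{cor:main}. In this section we compare chains of $p$-subgroups in three groups: $G(\C)$, a group $U$ of cyclotomic matrices, and a locally finite group $\Lambda$. We use $U$ to define the complex $F$ and a $G$-torsor on it. The group $\Lambda$ will serve to compute the motive of $F$, and $G(\C)$ to understand its real points.

\subsection{Classical groups -- the setup}

We take $\Sp_n$ to be the group of $J=\left(\begin{smallmatrix}0&1_m\\-1_m&0\end{smallmatrix}\right)$, and write $x^\dagger=J^{-1}x^TJ$. Let $T\subset N\subset G$ be the subgroups of diagonal and of monomial matrices, so that $W=N/T$. Fix $q\geq1$ prime to $|W|$. In particular $q$ is odd, and raising all matrix entries to the $q$-th power is a homomorphism
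\[
\varphi\colon N\to N,\qquad \det\circ\,\varphi={\det}^q .
\]

Fix a prime $p$ dividing $|W|$ and a Sylow $p$-subgroup $W_p\subset W$, of order $e$. If $G=\Sp_n$ and $p$ is odd, we take $W_p\subset S_m$. Let $\mu\subset\C^\times$ be the group of roots of unity of $p$-power order, and put
\[
L=\Q(\mu),\qquad A=\Z[1/p,\mu],\qquad U=\{g\in G(A)\mid g^*g=1\},
\]
where $g^*=\bar g^{\,T}$. The abelian group $\Gal(L/\Q)=\Z_p^\times$ acts on $U$. Let $S\subset U$ consist of the elements of $N$ which have all non-zero entries in $\mu$ and whose image in $W$ lies in $W_p$. It is stable under $\Gal(L/\Q)$.

\begin{lemma}\label{lem:kronecker}
Every eigenvalue in $L$ of an element of $U$ lies in $\pm\mu$.
\end{lemma}
\begin{proof}
Such an eigenvalue $a$ is integral over $A$, so lies in $A$, and $a\bar a=1$. Each field $\Q(\mu_{p^j})$ has only one prime above $p$, so $a$ is an algebraic unit. All its conjugates have absolute value one, so it is a root of unity by Kronecker's theorem.
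\end{proof}

Put $k=\Q(\mu_p)$ and $\Gamma=\Gal(L/k)$. For odd $p$, choose a prime $\ell$ with $\ell\equiv1 \bmod p$ and $\ell\not\equiv 1\bmod p^2$. For $p=2$, let $\ell=5$. Choose a prime of $A$ above $\ell$, with residue field $\F=\F_\ell(\mu)$, and put
\[
\Lambda=G(\F)=\textstyle\bigcup_{j\geq2}\Lambda_j,\qquad \Lambda_j=G(\F_\ell(\mu_{p^j})).
\]
For odd $p$ the group $\Gamma$ is topologically generated by $\ell$, and acts on $\Lambda$ by field automorphisms. For $p=2$ we have $\Gamma=\{\pm1\}\times\overline{\langle5\rangle}$. We let the second factor act by field automorphisms, and $-1$ by $g\mapsto(g^T)^{-1}$. In both cases the reduction map $U\to\Lambda$ is $\Gamma$-equivariant. It is injective on $S$, which we also regard as a subgroup of $\Lambda$. We write $\hU=U\rtimes\Gamma$ and $\hL=\Lambda\rtimes\Gamma$, with $U$ and $\Lambda$ discrete and $\Gamma$ profinite.

A \emph{$p$-subgroup} is a subgroup all of whose elements have $p$-power order. The order formulas for classical groups show that $S\cap G(\F')$ is a Sylow subgroup of $G(\F')$ for every finite field $\F'\supset\F_\ell(\mu_{p^2})$. Maximal $p$-subgroups of a periodic linear group are conjugate \cite[Theorem~9.10]{Weh}, so every $p$-subgroup of $\Lambda$ is conjugate into $S$. An algebraic subgroup $P\subset G(\C)$ is \emph{$p$-toral} if $P^0$ is a torus and $P/P^0$ is a $p$-group. Every such group is conjugate into $TS$ \cite[Appendix]{JMO}.

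\begin{lemma}\label{lem:betti}
The graded vector spaces $H_*(\Lambda;\F_p)$ and $H_*(\B G(\C);\F_p)$ are isomorphic, where $G(\C)$ has its usual topology.
\end{lemma}
\begin{proof}
For $G(\overline\F_\ell)$ in place of $\Lambda$, this is \cite[Theorem~1.4]{FM}. By the stable elements formula, the mod $p$ homology of a locally finite group is the colimit of the homology of its finite $p$-subgroups along all conjugation maps. Every finite $p$-subgroup of $G(\overline\F_\ell)$ is conjugate into $S$. It thus suffices to see that two homomorphisms from a finite $p$-group to $\Lambda$ which are conjugate over $\overline\F_\ell$ are conjugate over $\F$. As $\F$ is a splitting field, this is clear for $\GL_n$. For $\Sp_n$ the only further invariants are symmetric forms on the multiplicity spaces of symplectic irreducible constituents. These only occur for $p=2$, and then $\F$ is quadratically closed.
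\end{proof}

\subsection{Regular and saturated subgroups}

Let $P$ be a $p$-subgroup of $\Lambda$, a $p$-toral subgroup of $G(\C)$, or a subgroup of $G(\C)$ conjugate into $S$. Let $\alg(P)$ be the matrix algebra generated by the elements $x^e$ with $x\in P$. After conjugating $P$ into $TS$, it consists of the diagonal matrices that are constant on the blocks of some partition. Hence $T(P):=(G\cap\alg(P)^\times)^0$ is a torus normalized by $P$.

\begin{definition}
We call $P$ \emph{regular} if its commutant in the matrix algebra is commutative, that is, if $V$ is multiplicity free as a representation of $P$. A $p$-subgroup $P$ is \emph{saturated} if it contains $T(P)[p^\infty]$, and a $p$-toral group $P$ is \emph{saturated} if it contains $T(P)$.
\end{definition}

For subgroups of $S$, both notions are the same over $\C$ and over $\F$. Regularity is inherited by overgroups. Saturation is a variant of the construction in \cite[\S3]{BLO}.

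\begin{lemma}\label{lem:saturation}\mbox{}
\begin{enumerate}[label=(\alph*)]
\item The smallest saturated group containing $P$ is $P^\bullet=P\cdot T(P)[p^\infty]$ for a $p$-subgroup, and $P^\bullet=P\cdot T(P)$ for a $p$-toral group.
\item A saturated subgroup $P\subset S$ contains $T(P)[p^\infty]$ with finite index.
\item If $P'\subset S$ is saturated, then the saturated subgroups of $P'$ form finitely many $P'$-conjugacy classes.
\end{enumerate}
\end{lemma}
\begin{proof}
The torus $T(P)$ is monotone in $P$. For $x\in P$ and $t\in T(P)$ we have $(xt)^e\in x^eT(P)$, so $\alg(P^\bullet)=\alg(P)$. This proves (a).

For $P\subset S$ there are finitely many possibilities for $\alg(P)$, and the component group of $G\cap\alg(P)^\times$ is killed by $2$. If $P$ is saturated, then $P\cap T$ therefore lies between $T(P)[p^\infty]$ and $\{t\in T[p^\infty]\mid t^{2e}\in T(P)\}$. The former group has finite index in the latter. This proves (b), and leaves finitely many choices for $P\cap T$ and for the image $\pi$ of $P$ in $W_p$. Given these, the $(P'\cap T)$-conjugacy classes of such $P$ are parametrized by a subset of the finite group $H^1(\pi,(P'\cap T)/(P\cap T))$.
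\end{proof}

The next lemma is the reason why cyclotomic matrices suffice.

\begin{lemma}\label{lem:fusion}
Let $P\subset S$ be regular.
\begin{enumerate}[label=(\alph*)]
\item Over $\C$ and over $\F$, the commutant of $P$ is spanned by orthogonal idempotents $\varepsilon_i=\varepsilon_i^*\in M_n(A)$. They identify $C_G(P)$ with a group $\Gm^a\times\{\pm1\}^b$, and $C_U(P)$ with its subgroup $(\pm\mu)^a\times\{\pm1\}^b$.
\item Let $\alpha\colon P\to S$ be a homomorphism such that $x$ and $\alpha(x)$ have the same characteristic polynomial for all $x\in P$. Then $\alpha$ is conjugation by an element of $U$.
\end{enumerate}
\end{lemma}
\begin{proof}
The algebra generated by the pairs $(x,\alpha(x))$ is already generated by a finite subgroup of $P$, so we may assume that $P$ is finite. Every irreducible constituent $V_i$ of $V$ is induced from a linear character, and hence has a monomial model with entries in $\mu$. The group $P$ permutes the matrix units of $\Hom(V_i,V)$ up to factors in $\mu$. The one-dimensional space $\Hom_P(V_i,V)$ is therefore spanned by a matrix $t_i$ which is supported on one orbit and has its non-zero entries in $\mu$.

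By Schur's lemma $t_i^*t_i$ is a scalar. Its trace is the size of the orbit, so the scalar is a power of $p$. There is a unit $\delta\in A$ with $\delta\bar\delta=p$, namely a quadratic Gauss sum, or $1+\sqrt{-1}$ if $p=2$. After scaling by a power of $\delta$ we have $t_i^*t_i=1$, and $t_j^*t_i=0$ for $j\neq i$. The $t_i$ are thus the blocks of a unitary matrix $t$ over $A$ which intertwines $\bigoplus V_i$ with $V$. The idempotents $\varepsilon_i=t_it_i^*$ span the commutant. In the symplectic case they are permuted by $\dagger$, each pair contributing a factor $\Gm$ to the centralizer and each fixed idempotent a factor $\{\pm1\}$. With Lemma~\ref{lem:kronecker}, this proves (a).

The representation $\alpha$ has the same character, and we construct $t'$ for it in the same way. Then $g=t't^{-1}$ is unitary over $A$ and induces $\alpha$. This proves (b) for $\GL_n$. For $\Sp_n$, the matrix $z=g^\dagger g$ is unitary, commutes with $P$ and satisfies $z^\dagger=z$. So $z=\sum z_i\varepsilon_i$ with $z_i\in\pm\mu$. If $\varepsilon_i^\dagger=\varepsilon_j$ with $i\neq j$, then $z_i=z_j$, and we put $y_i=z_i$, $y_j=1$. If $\varepsilon_i^\dagger=\varepsilon_i$, then $V_i$ has even dimension, so $p=2$, and we let $y_i\in\mu$ be a square root of $z_i$. Then $y=\sum y_i\varepsilon_i$ satisfies $y^\dagger y=z$, and $gy^{-1}\in U$ induces $\alpha$.
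\end{proof}

\begin{lemma}\label{lem:noncentric}
If a $p$-subgroup $Q\subset\Lambda_j$ is not regular, then $p$ divides the order of $C_{\Lambda_j}(Q)/Z(Q)$.
\end{lemma}
\begin{proof}
The commutant of $Q$ over $\F_\ell(\mu_{p^j})$ has a simple factor $M_s(\F')$ with $s\geq2$, and $Z(Q)$ is central in the commutant. It suffices to find an element of $p$-power order in $C_{\Lambda_j}(Q)$ which is not central in the commutant. Let $\zeta$ be a root of unity of order $p^2$. If $G=\GL_n$, or if $\dagger$ moves the factor, the centralizer contains $\GL_s(\F')$ and we use $\mathrm{diag}(\zeta,1,\dots,1)$. Otherwise it contains the isometry group of a non-degenerate form on $\F'^s$. If this form is isotropic, use $\mathrm{diag}(\zeta,\zeta^{-1})$ on a hyperbolic plane. If not, it is a binary symmetric form. The corresponding absolutely irreducible representation of $Q$ is then symplectic, so $p=2$, and we use a reflection.
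\end{proof}

A \emph{discretization} of a $p$-toral group $P$ is a $p$-subgroup which contains $P^0[p^\infty]$ and meets every component. A discretization of a chain is a chain of discretizations. The following is close to results of \cite{BCGLS} for compact groups.

\begin{lemma}\label{lem:discretization}
Every chain $P_0\subset\dots\subset P_r$ of $p$-toral subgroups of $G(\C)$ has a discretization, and this is conjugate into $S$. Any two discretizations are conjugate under the identity component of $\bigcap_iN_G(P_i)$.
\end{lemma}
\begin{proof}
The group $B_i=P_i^0/P_i^0[p^\infty]$ is uniquely $p$-divisible, and discretizations of $P_i$ correspond to complements of $B_i$ in $P_i/P_i^0[p^\infty]$. Finite $p$-groups have no higher cohomology with coefficients in $B_i$. So complements exist, they are conjugate under $B_i$, and every $p$-subgroup lies in one. This gives existence by induction on $i$. Applied to $TS$, it also gives conjugacy into $S$.

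Suppose that two discretizations agree below the $i$-th term, and let $Q$ be their common $(i-1)$-st term, with $Q=1$ if $i=0$. An element $b\in B_i$ conjugating one $i$-th term to the other is fixed by $Q$. It is therefore a norm for the finite $p$-group through which $Q$ acts on $P_i^0$, and lifts to the image of the norm map on $P_i^0$. This image is connected, centralizes $P_{i-1}$ and lies in $P_i$. So it normalizes the whole chain, and we can proceed by induction.
\end{proof}

\subsection{Some details on stabilizers}

Table~\ref{table} defines three posets, with the groups acting on them by conjugation. A subscript $r$ denotes the set of chains $\sigma=(P_0\subsetneq\dots\subsetneq P_r)$. By Lemma~\ref{lem:saturation}(b), a saturated subgroup $P\subset S$ is a discretization of its Zariski closure $\overline P=P\cdot T(P)$. So reduction and Zariski closure define equivariant maps $\Delta^\Lambda_r\leftarrow\Delta^U_r\to\Delta^\C_r$. We use the same letter for a chain in $\Delta^U$ and its two images. All stabilizers in $\hU$ and $\hL$ are open.

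\begin{table}[h]
\centering
\begin{tabular}{clcc}
\toprule
poset & elements & group & stabilizer\\
\midrule
$\Delta^U$ & $U$-conjugates of regular saturated subgroups of $S$ & $U$, $\hU$ & $U_\sigma$, $\hU_\sigma$\\
$\Delta^\Lambda$ & regular saturated $p$-subgroups of $\Lambda$ & $\hL$ & $\hL_\sigma$\\
$\Delta^\C$ & regular saturated $p$-toral subgroups of $G(\C)$ & $G(\C)$ & $H_\sigma$\\
\bottomrule
\end{tabular}
\caption{The three posets of subgroups.}\label{table}
\end{table}

\begin{proposition}\label{prop:chains}
The maps $\Delta_r^\Lambda/\Lambda\leftarrow\Delta_r^U/U\to\Delta^\C_r/G(\C)$ are bijections of finite sets, which are empty for large $r$. Moreover, the following hold for $\sigma\in\Delta_r^U$.
\begin{enumerate}[label=(\alph*)]
\item The map $\hU_\sigma\to\hL_\sigma$ is injective, and $\hL_\sigma=\hU_\sigma\cdot D_\sigma$ for a normal abelian subgroup $D_\sigma\subset \Lambda$ of $\hL_\sigma$ without $p$-torsion.
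\item The group $H_\sigma^0$ is a torus that can be diagonalized over $L$. The group $U_\sigma$ meets every component of $H_\sigma$, and $U_\sigma\cap H_\sigma^0$ is the product of $H_\sigma^0[p^\infty]$ and a finite group of order prime to $p$.
\end{enumerate}
\end{proposition}
\begin{proof}
Every chain in $\Delta^\Lambda$ is conjugate into $S$. By Lemma~\ref{lem:discretization}, so is a discretization of every chain in $\Delta^\C$. This gives surjectivity. If two chains in $S$ have conjugate closures, they are conjugate in $G(\C)$ by the same lemma. If they are conjugate in $G(\C)$ or in $\Lambda$, then Lemma~\ref{lem:fusion}(b), applied to the top term, shows that they are conjugate in $U$. This gives injectivity. Finiteness follows from Lemma~\ref{lem:saturation}(c) by descending along the chain, since $P_i$ stabilizes $(P_i\subsetneq\dots\subsetneq P_r)$. The terms of a chain are pairwise non-conjugate, as their closures differ in dimension or number of components. So $r$ is bounded.

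We may now assume that $P_r\subset S$. The kernel in (a) lies in $C_U(P_r)$, on which reduction is injective by Lemma~\ref{lem:fusion}(a). By Lemma~\ref{lem:fusion}(b) and the $\Gamma$-stability of $S$, every element of $\hL_\sigma$ lies in $\hU_\sigma\cdot C_\Lambda(P_r)$. The $p$-part of the abelian torsion group $C_\Lambda(P_r)$ lies in $C_U(P_r)$. We take $D_\sigma$ to be its prime-to-$p$ part.

As $\overline P_r$ is reductive, the identity component of its normalizer is $T'=T(P_r)\cdot C_G(P_r)^0$. By Lemma~\ref{lem:fusion}(a) this is a torus, diagonalizable over $L$, and $T'[p^\infty]\subset U$. It contains $H_\sigma^0$. Let $t\in H_\sigma^0[p^\infty]$ and $x\in P_i$. The commutator $[t,x]$ lies in $\overline P{}_i^{\,0}=T(P_i)$ because $H^0_\sigma$ is connected, and it has $p$-power order because $x$ normalizes $T'$. So $[t,x]\in P_i$, and $t\in U_\sigma$. Lemma~\ref{lem:kronecker} now gives the description of $U_\sigma\cap H^0_\sigma$. Finally, by Lemma~\ref{lem:discretization} each component of $H_\sigma$ contains an element normalizing all $P_i$. By Lemma~\ref{lem:fusion}, that element lies in $U_\sigma\cdot C_G(P_r)^0$.
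\end{proof}

\subsection{A complex of homogeneous spaces}\label{sub:complex}

Let $\gamma_q\in\Gal(L/\Q)$ be the automorphism which raises elements of $\mu$ to the $q$-th power. By Proposition~\ref{prop:chains}(b), $H_\sigma$ is the Zariski closure of $U_\sigma$, and so is defined over $L$.

\begin{lemma}\label{lem:algebraic}
For $\sigma\in\Delta^U_r$, the map $\gamma_q\colon U_\sigma\to U$ extends uniquely to a homomorphism of algebraic groups $\varphi_\sigma\colon H_\sigma\to G_L$, and $\det\circ\,\varphi_\sigma=\det^q$.
\end{lemma}
\begin{proof}
Choose $b\in\GL_n(L)$ such that $b^{-1}H_\sigma^0b$ is diagonal. For $t\in U_\sigma\cap H_\sigma^0$, the entries of $b^{-1}tb$ lie in $\pm\mu$. Hence
\[
\gamma_q(t)=\gamma_q(b)\,(b^{-1}tb)^q\,\gamma_q(b)^{-1}.
\]
The right hand side is a morphism on $H_\sigma^0$. By translation, $\gamma_q$ extends to a morphism on each component. The remaining claims follow by density, as $\det(U)\subset\pm\mu$.
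\end{proof}

For $\sigma\in\Delta^U_r$ consider the affine $L$-schemes
\[
F_\sigma=G_L/H_\sigma,\qquad \mathcal P_\sigma=(G_L\times G_L)/H_\sigma,
\]
where $H_\sigma$ is embedded in the product by $h\mapsto(h,\varphi_\sigma(h))$. The first projection makes $\mathcal P_\sigma$ a $G$-equivariant $G$-torsor over $F_\sigma$. For $u\in U$, right multiplication by $(u,\gamma_q(u))$ identifies $\mathcal P_{u\sigma}$ with $\mathcal P_\sigma$. This identification is the identity if $u\in U_\sigma$. We thus obtain torsors
\[
\textstyle\coprod_{[\sigma]\in\Delta^U_r/U}\mathcal P_\sigma\longrightarrow\coprod_{[\sigma]\in\Delta^U_r/U}F_\sigma
\]
that do not depend on a choice of representatives. Omitting a term of a chain defines face maps between them. Every $\gamma\in\Gal(L/\Q)$ commutes with $\gamma_q$, and hence carries $\varphi_\sigma$ to $\varphi_{\gamma\sigma}$. This defines a continuous descent datum, compatible with the face maps.

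\begin{definition}
Let $\mathcal P_\bullet\to F_\bullet$ be the $G$-equivariant $G$-torsor of semi-simplicial affine $\Q$-schemes obtained by descent. Let $F=\colim_rF_r$, formed in presheaves of spaces on smooth $\Q$-schemes.
\end{definition}

We record three properties.
\begin{enumerate}[label=(F\arabic*)]
\item Only finitely many $F_r$ are non-empty, and $F_r(\C)=\Delta^\C_r$, compatibly with complex conjugation.\label{F1}
\item The torsor defines a map $[F/G]\to\B G$. The function $(g,g')\mapsto\det(g')/\det(g)^q$ on $\mathcal P_\bullet$ identifies its determinant with $(\det V)^{\otimes q}$.\label{F2}
\item The vertex $T[p^\infty]$ gives a component $G/N\subset F_0$. On it, the torsor and the identification of its determinant are those defined by $\varphi\colon N\to N$. They do not depend on $p$.\label{F3}
\end{enumerate}

\begin{example}
For $G=\Sp_2$ and $p=2$, the poset $\Delta^\C$ consists of the conjugates of the cyclic group of order four, the quaternion group $Q_8$, the torus $T$, and $N$. The stabilizer of $Q_8$ is the binary octahedral group. For $q=3$, the homomorphism $\varphi_\sigma$ at this vertex is the outer automorphism given by $\sqrt2\mapsto-\sqrt2$.
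\end{example}

\section{Motives of some classifying spaces}\label{sec:motives}

The goal of this section is Theorem~\ref{thm:acyclic}, which says that $F$ has the $p$-local motive of a point. Sections~\ref{sub:discrete} and~\ref{sub:finite} identify the mod $p$ motive of $[F/G]$ with that of the classifying stack of $\Lambda$. Section~\ref{sub:wreath} shows that this motive is simple enough to be compared with that of $\B G$ by Betti realization.

\subsection{Discrete approximation}\label{sub:discrete}

We work over $k$, and $\DM$ denotes Voevodsky motives with $\F_p$-coefficients unless stated otherwise. The functor $M$ is extended by colimits to presheaves of spaces on smooth $k$-schemes, and in particular to stacks. For a linear algebraic group $H$, the stack $\B H$ is the \'etale classifying stack. Its motive is the colimit of the motives of its usual geometric approximations \cite[\S4.2]{MV}. A representable finite \'etale map of stacks has a transfer, compatible with base change. If the degree is prime to $p$, the induced map of motives is therefore a split epimorphism. For the same reason, extension of the base field by an algebraic extension of degree prime to $p$ is conservative.

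A groupoid with a continuous action of $\Gamma$ defines an \'etale stack over $k$. For example, a discrete $\hL$-set $X$ defines a stack $[X/\Lambda]$. For an open subgroup $\Pi\subset\hL$ we write $\BB\Pi=[(\hL/\Pi)/\Lambda]$. This is a gerbe over a finite extension of $k$, and it only depends on the homomorphism $\Pi\to\Gamma$. We use the same notation for quotients of $\Pi$ that map to $\Gamma$. The construction takes increasing unions of groups to colimits.

\paragraph{Outline}
We will establish isomorphisms
\begin{equation}\label{eq:outline}
M([F/G])\underset{(1)}{\xleftarrow{\ \cong\ }}\colim_rM([\Delta^U_r/U])\underset{(2)}{\xrightarrow{\ \cong\ }}\colim_rM([\Delta_r^\Lambda/\Lambda])\underset{(3)}{\xrightarrow{\ \cong\ }}M(\BB\hL).
\end{equation}
The first two hold for each $r$ separately, see Proposition~\ref{prop:termwise}. The third is Proposition~\ref{prop:ample}.

\begin{lemma}\label{lem:primetop}
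Let $\Pi\subset\hL$ be compact and open, and let $D\subset\Pi\cap\Lambda$ be a normal subgroup of $\Pi$ of order prime to $p$. Then $M(\BB\Pi)\to M(\BB(\Pi/D))$ is an isomorphism.
\end{lemma}
\begin{proof}
Let $\Pi'$ be a Sylow pro-$p$ subgroup of $\Pi/D$, with preimage $\Pi''$ in $\Pi$. Transfers make our map a retract of $M(\BB\Pi'')\to M(\BB\Pi')$. By the Schur-Zassenhaus theorem, $\BB\Pi''\to\BB\Pi'$ has a section. The section is finite \'etale of degree $|D|$. On motives it is thus a split epimorphism as well as a split monomorphism.
\end{proof}

\begin{lemma}\label{lem:torus}
Let $\mathcal T$ be a torus over a field of characteristic zero. The $p$-th power map $[p]$ is nilpotent on the reduced motive $\widetilde M(\mathcal T)$.
\end{lemma}
\begin{proof}
Suppose first that $\mathcal T$ is the group of units of an \'etale algebra, with underlying affine space $\A$. The coordinatewise $p$-th power on $\A$ is defined over the base field and extends $[p]$. Filter $\A$ by the open subsets on which at most $j$ coordinates vanish. By Nisnevich excision, the $j$-th quotient is
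\[
(\mathcal T_{I^c})_+\wedge\A_I/(\A_I\smallsetminus0),
\]
formed over the finite \'etale scheme of $j$-element sets $I$ of coordinates. This description is compatible with $[p]$. On the invertible motive of the second factor, $[p]$ is multiplication by its degree $p^j$. This is zero for $j\geq1$. So $[p]$ is nilpotent on $M(\A/\mathcal T)=\widetilde M(\mathcal T)[1]$.

In general, Maschke's theorem gives homomorphisms $\mathcal T\to\mathcal T'\to\mathcal T$, with $\mathcal T'$ as above, whose composite is $[p^sc]$ for some $c$ prime to $p$. So $[p^{s'}c]$ vanishes on $\widetilde M(\mathcal T)$ for large $s'$. As $[c]$ is a split epimorphism on this motive, $[p^{s'}]$ vanishes too.
\end{proof}

\begin{lemma}\label{lem:approx}
Let $\mathcal G$ be a gerbe over a finite extension $k'\subset L$ of $k$ which becomes $\B H$ over $L$, where $H^0$ is a torus. Let $\Pi\subset\hL$ be open with image $\Gal(L/k')$. Let $\BB\Pi\to\mathcal G$ be a $k'$-morphism which over $L$ is induced by an inclusion $\Pi\cap\Lambda\subset H$. Suppose that $\Pi\cap\Lambda$ meets every component of $H$, and meets $H^0$ in the product of $H^0[p^\infty]$ and a finite group of order prime to $p$. Then $M(\BB\Pi)\to M(\mathcal G)$ is an isomorphism.
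\end{lemma}
\begin{proof}
Put $\Pi_j=\Pi\cap(\Lambda_j\rtimes\Gamma)$. Take $j$ so large that $\Pi_j$ has the same image in $\Gamma$ as $\Pi$, and that $\Pi_j\cap\Lambda$ meets every component of $H$. For a smooth scheme $X\to\mathcal G$, the pullback $X_j=X\times_{\mathcal G}\BB\Pi_j$ is a form of $H/(\Pi_j\cap\Lambda)$. It is a torsor under an $X$-torus $\mathcal T_j$, which is a form of $H^0/(\Pi_j\cap H^0)$. By hypothesis, given $j$ and $s$, the isogeny $\mathcal T_j\to\mathcal T_{j'}$ factors through $[p^s]$ for large $j'$.

As colimits of presheaves are universal, it suffices to show that $\colim_jM(X_j)$ is the unit of $\DM(X)$. This can be tested at the points of $X$, because $\DM(X)$ is the category of modules over the motivic cohomology spectrum \cite{CD} and pullbacks to points are jointly conservative \cite[Proposition~B.3]{BH}. We may then pass to the fixed field of a Sylow pro-$p$ subgroup of the absolute Galois group. Over this field the class of the torsor $X_j$ has $p$-power order, so $X_{j'}$ has a rational point for large $j'$. This point identifies the system $(X_{j'})$ with $(\mathcal T_{j'})$, and Lemma~\ref{lem:torus} shows that $\colim\widetilde M(\mathcal T_{j'})=0$.
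\end{proof}

\begin{proposition}\label{prop:termwise}
The maps $M([F_r/G])\leftarrow M([\Delta^U_r/U])\to M([\Delta_r^\Lambda/\Lambda])$ are isomorphisms.
\end{proposition}
\begin{proof}
By Proposition~\ref{prop:chains}, the components of all three stacks correspond to the orbits of $\hU$ on $\Delta^U_r$. On the component of $\sigma$, the left hand map is an isomorphism by Proposition~\ref{prop:chains}(b) and Lemma~\ref{lem:approx}, applied to $\Pi=\hU_\sigma$. The right hand map is induced by $\hU_\sigma\subset\hU_\sigma D_\sigma$. This is the union of the inclusions $\Pi_j\subset\Pi_jD_j$, where $\Pi_j=\hU_\sigma\cap(\Lambda_j\rtimes\Gamma)$ and $D_j=D_\sigma\cap\Lambda_j$. Both groups have the quotient $\Pi_j/(\Pi_j\cap D_j)$, so Lemma~\ref{lem:primetop} applies.
\end{proof}

\subsection{Finite groups of Lie type}\label{sub:finite}

Let $\Pi$ be a finite group, and let $\mathcal O_p(\Pi)$ be the category of orbits $\Pi/R$ with $R$ a $p$-subgroup. We need two results on contravariant functors $h$ from $\mathcal O_p(\Pi)$ to $\F_p$-vector spaces. We abbreviate $h(\Pi/R)$ to $h(R)$.
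\begin{enumerate}[label=(L\arabic*)]
\item If $h$ is the restriction of a cohomological Mackey functor, then $\lim^ih=0$ for $i>0$ and $\lim^0h=h(\Pi/\Pi)$. This is \cite[Proposition~5.14]{JM} together with the stable elements formula.\label{L1}
\item If $h$ vanishes outside the conjugacy class of $R$, and the kernel of the action of $N_\Pi(R)/R$ on $h(R)$ has order divisible by $p$, then $\lim^*h=0$ \cite[Lemma~5.4, Proposition~6.1]{JMO}.\label{L2}
\end{enumerate}
The conclusion of \ref{L2} also holds if $N_\Pi(R)/R$ has a normal subgroup of order divisible by $p$ which acts on $h(R)$ through a $p$-group. Indeed, the powers of the augmentation ideal of that $p$-group define a finite filtration of $h(R)$, and \ref{L2} applies to its quotients.

\begin{proposition}\label{prop:ample}
The map $\colim_rM([\Delta_r^\Lambda/\Lambda])\to M(\BB\hL)$ is an isomorphism.
\end{proposition}
\begin{proof}
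Fix a compact object $C\in\DM(k)$. For a discrete $(\Lambda_j\rtimes\Gamma)$-set $X$, put
\[
h_j(X)=\Hom(C,M([X/\Lambda_j])).
\]
For $\hL$-sets, the colimit of these groups over $j$ is $\Hom(C,M([X/\Lambda]))$. By the spectral sequence of the colimit over $r$, it suffices to show that the map of Bredon homology groups $H_*(\Delta^\Lambda;h_j)\to H_*(\mathrm{pt};h_j)$ becomes an isomorphism in the colimit over $j$.

We first pass to finite subgroups. Let $\Delta^{(j)}$ be the poset of regular $p$-subgroups of $\Lambda_j$, and let $\Delta^{\mathrm{fin}}=\bigcup_j\Delta^{(j)}$. Consider the map $\Delta^{\mathrm{fin}}\to\Delta^\Lambda$, $Q\mapsto Q^\bullet$. Let $\Pi\subset\Lambda_j\rtimes\Gamma$ be open, and let $P\in\Delta^\Lambda$ be fixed by $\Pi$. The $\Pi$-fixed elements $Q\in\Delta^{\mathrm{fin}}$ with $Q^\bullet\subset P$ form a non-empty directed poset, in which the groups $P\cap\Lambda_{j'}$ for large $j'$ are cofinal. By Quillen's Theorem~A, the map is a weak equivalence on the fixed points of every such $\Pi$. It therefore induces an isomorphism on Bredon homology. So it is enough to prove that
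\[
H_*(\Delta^{(j)};h_j)\to H_*(\mathrm{pt};h_j)
\]
is an isomorphism for each $j$.

Let $\Gamma_j$ be a finite quotient through which $\Gamma$ acts on $\Lambda_j$, and now put $\Pi=\Lambda_j\rtimes\Gamma_j$. An equivariant linear map between permutation modules of $\Pi$ is a finite correspondence between the associated covers of $\B\Lambda_j$. So $h_j$ is a cohomological Mackey functor for $\Pi$, and so is its linear dual $h$. For a simplicial $\Pi$-set $X$ and a contravariant functor $h'$ on $\mathcal O_p(\Pi)$, put
\[
\mathbb H(X;h')=\mathrm{RHom}_{\mathcal O_p(\Pi)}\bigl(R\mapsto C_*(X^R;\F_p),\,h'\bigr).
\]
For an orbit $X=\Pi/\Pi'$, this is the derived limit of $h'$ over $\mathcal O_p(\Pi')$. By \ref{L1}, $\mathbb H(X;h)$ thus computes the Bredon cohomology of $X$. We have to show that $\mathbb H(\mathrm{pt};h)\to\mathbb H(\Delta^{(j)};h)$ is an equivalence.

Call a $p$-subgroup $R\subset\Pi$ \emph{large} if $Q=R\cap\Lambda_j$ is regular, and \emph{small} otherwise. Overgroups of large groups are large. So there is an exact sequence $0\to h'\to h\to h''\to0$ in which $h'$ is supported on the small groups and $h''$ on the large ones. The complex $\mathbb H(X;h'')$ only depends on the $X^R$ with $R$ large. For such $R$, the inequalities $Q'\subset Q'Q\supset Q$ contract $(\Delta^{(j)})^R$. This proves the claim for $h''$.

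For $h'$ we show that both sides vanish. It suffices to prove $\lim^*h'=0$ over $\mathcal O_p(\Pi')$, where $\Pi'$ is $\Pi$ or the stabilizer of a simplex of $\Delta^{(j)}$. Filter $h'$ by functors which are supported on single conjugacy classes of small groups $R\subset\Pi'$. We check in both cases that the extension of \ref{L2} applies.

If $\Pi'$ stabilizes a simplex, it has a normal regular $p$-subgroup $Q_0\subset\Lambda_j$. Since $R$ is small, $Q_0\not\subset R$. So $N_{Q_0R}(R)/R$ is a non-trivial normal $p$-subgroup of $N_{\Pi'}(R)/R$.

Let $\Pi'=\Pi$, and put $C_Q=C_{\Lambda_j}(Q)$. The $p$-group $R$ acts on $C_Q/Z(Q)$, whose order is divisible by $p$ by Lemma~\ref{lem:noncentric}. So the subgroup of fixed points also has order divisible by $p$. This subgroup is $N_{C_Q}(R)/Z(Q)$, which embeds as a normal subgroup in $N_\Pi(R)/R$. An element $c\in N_{C_Q}(R)$ induces an automorphism of $R$ that is trivial on $Q$ and on $R/Q$, and these automorphisms form a $p$-group. If $c$ centralizes $R$, then $xR\mapsto xcx^{-1}$ is a $2$-isomorphism between the identity of $[(\Pi/R)/\Lambda_j]$ and the automorphism given by $c$. So $N_{C_Q}(R)$ acts on $h(R)$ through a $p$-group, as required.
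\end{proof}

\subsection{Wreath products}\label{sub:wreath}

A motive is \emph{Tate} if it lies in the localizing subcategory generated by the $\F_p(w)$. We call it \emph{split} if it is a direct sum of motives $\F_p(w)[d]$ with $d\leq2w$. Totaro \cite{Tot} proves Tate properties of wreath products. We need to keep track of the splitting, and use the extended powers of \cite{BEH} for this.

\begin{lemma}\label{lem:wreath}
Let $H$ be a linear algebraic group over $k$. If $M(\B H)$ is split, then so is $M(\B(H\wr C_p))$.
\end{lemma}
\begin{proof}
For a smooth scheme $X\to\B C_p$, let $f\colon X'\to X$ be the associated cover. Weil restriction of finite correspondences induces a norm functor $f_\otimes\colon\DM(X')\to\DM(X)$ \cite[\S14.1]{BH}. The construction applies with $\F_p$-coefficients, because the Weil restriction of a cycle modulo $p$ depends only on the cycle modulo $p$, as one sees after splitting the cover. The functor is symmetric monoidal, preserves sifted colimits and commutes with base change. For $M\in\DM(k)$ put
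\[
\mathbf D(M)=\colim_{X\to\B C_p}(X\to\operatorname{Spec}k)_\sharp\, f_\otimes(M_{X'}).
\]
Geometric approximation shows that $\mathbf D(M(\B H))=M(\B(H\wr C_p))$. By distributivity of norms, $\mathbf D(\bigoplus M_i)$ is the sum of the $\mathbf D(M_i)$ and of tensor products $M_{i_1}\otimes\dots\otimes M_{i_p}$, one for each free $C_p$-orbit of $p$-tuples of indices. So it suffices to treat $M=\F_p(w)[2w-a]$ with $a\geq0$.

By the Thom isomorphism, the norm of $\F_p(w)[2w]$ is $\F_p(pw)[2pw]$. The norm of $\F_p[a]$ is the Artin motive of the reduced cellular chain complex of the simplicial sphere $(S^a)^{\wedge p}$. Apart from the base point, this sphere has one fixed cell of dimension $a$, and free cells of higher dimension. The norm of $\F_p[-a]$ is given by the dual complex. We obtain a triangle
\[
C\to\mathbf D(M)(-pw)[-2pw]\to M(\B C_p)[-a]\to C[1],
\]
where $C$ is a finite complex of $\F_p$-vector spaces in homological degrees less than $-a$. The last map consists of classes in $H^{i,0}(\B C_p)$ with $i\leq0$, so it vanishes on the reduced motive. The second term is thus the sum of $\widetilde M(\B C_p)[-a]$ and a complex of vector spaces in degrees at most $-a$. Finally, $\mu_p\subset k$, so $\widetilde M(\B C_p)=\bigoplus_{i\geq1}\F_p(i)[2i-1]\oplus\F_p(i)[2i]$ by \cite[\S6]{Voe}.
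\end{proof}

Put $H_{**}(M)=\bigoplus_{a,b}\Hom(\F_p(b)[a],M)$. Over $\C$, this is a module over $H^{**}(\C)=\F_p[\tau]$. For a Tate motive, inverting $\tau$ yields the homology of the Betti realization, tensored with $\F_p[\tau^{\pm1}]$, as one checks on generators.

\begin{proposition}\label{prop:torsionfree}
The motive $M(\BB\hL)$ is Tate, and $H_{**}(M(\BB\hL)_\C)$ has no $\tau$-torsion.
\end{proposition}
\begin{proof}
Let $N_2$ be the normalizer of the diagonal torus in $\Sp_2$, with standard representation $V_2$. The stack $\B N_2$ is the complement of the conic $\mathbb P(V_2)$ in $\mathbb P(\Sym^2V_2)$ over $\B\Sp_2$. By the Gysin triangle, its motive is the fibre of a map between sums of motives $\F_p(w)[2w]$. Such a map is a graded linear map over $\F_p$, so $M(\B N_2)$ is split. The motive of $\B\Gm$ is split as well. The group $TS$ is a product of iterated wreath products of $\Gm$ or $N_2$ with $C_p$. By Lemmas~\ref{lem:approx} and~\ref{lem:wreath}, the motive $M_S=M(\BB(S\rtimes\Gamma))\cong M(\B(TS))$ is split.

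The index of $S\cap\Lambda_j$ in $\Lambda_j$ is prime to $p$. So $M_S\to M(\BB\hL)$ is a filtered colimit of split epimorphisms, and every map from a compact object to $M(\BB\hL)$ lifts to $M_S$. The Verdier quotient of $\DM(k)$ by the Tate motives is generated by the images of compact objects. All maps from these to $M(\BB\hL)$ vanish in the quotient. Hence $M(\BB\hL)$ is Tate.

Over $\C$, the module $H_{**}(M)$ has no $\tau$-torsion if and only if $H_{**}(M)\to H_{**}(M/\tau)$ is surjective. This holds for $M_S$. The lifting property persists over $\C$, so $H_{**}(M_S/\tau)\to H_{**}(M(\BB\hL)/\tau)$ is surjective. The claim follows.
\end{proof}

\subsection{A homology decomposition}

\begin{theorem}\label{thm:acyclic}
The map $M(F;\Z_{(p)})\to\Z_{(p)}$ is an isomorphism in $\DM(\Q;\Z_{(p)})$. Over $k$, we have $M(\BB\hL;\F_p)\cong M([F/G];\F_p)\cong M(\B G;\F_p)$.
\end{theorem}
\begin{proof}
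We begin with $\F_p$-coefficients over $k$. Let $Z=[F/G]$, and let $C$ be the cone of the map $M(Z)\to M(\B G)$ induced by $F\to\mathrm{pt}$. By \eqref{eq:outline} and Proposition~\ref{prop:torsionfree}, $C$ is Tate.

Now extend scalars to $\C$. By \ref{F3}, the map $\B T\to\B G$ factors through $Z$. It is a split epimorphism on motives by the projective bundle formula. So $H_{**}(Z)\to H_{**}(\B G)$ is surjective, and so is the corresponding map on Betti homology. By \eqref{eq:outline} and Lemma~\ref{lem:betti}, the Betti homology groups of $Z$ and $\B G$ have the same finite dimensions. The kernel of $H_{**}(Z)\to H_{**}(\B G)$ is therefore $\tau$-torsion. It vanishes by Proposition~\ref{prop:torsionfree}. So $H_{**}(C_\C)=0$, and $C_\C=0$.

Let $G'\subset G$ be $\GL_{n-1}$ or $\Sp_{n-2}$. Then $G/G'\to V\smallsetminus0$ is a tower of affine bundles. By the Gysin triangle, the cone $C'$ of $M([F/G'])\to M(\B G')$ is the fibre of a map $C\to C(n)[2n]$. Repeating this down to the trivial group, we find that $\widetilde M(F)$ is Tate over $k$ and vanishes over $\C$. It is compact by \ref{F1}. A compact Tate motive has a finite weight filtration, whose quotients are twists of complexes of $\F_p$-vector spaces that do not change under field extension \cite{HK}. So $\widetilde M(F)=0$ over $k$, and then also over $\Q$. The same holds for the twisted forms of $F$ by $G$-torsors, locally for the Zariski topology, because $G$ is special. Hence $C=0$ over $k$.

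It remains to treat rational coefficients. We have shown that $F(\C)$ is $\F_p$-acyclic. Its homology is finitely generated, so it is also $\Q$-acyclic. Over a suitable number field, each $G/H_\sigma^0$ is a torsor under a split torus over $G/T$, and the rational motive of $G/H_\sigma$ is a summand of its motive. So $\widetilde M(F;\Q)$ is a compact Tate motive over that field. Such motives carry a $t$-structure \cite{Lev} for which Betti realization is exact, and it is faithful on the heart. Hence $\widetilde M(F;\Q)=0$ over the number field, and by transfer over $\Q$.
\end{proof}

\section{Self-maps of some classifying spaces}

We now prove Theorem~\ref{thm:intro}. Section~\ref{sub:null} gives a criterion for maps into localizations of $\B\SL_n$ and $\B\Sp_n$ to be insensitive to an acyclic space. Section~\ref{sub:real} adjusts the real points of $F$ so that the criterion applies. The base field is $\Q$ throughout.

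\subsection{Localization and acyclic spaces}\label{sub:null}

Let $R\subset\Q$ be a subring. A simply connected motivic space $Y$ has a functorial localization $Y_R$ with homotopy sheaves $\pi_i(Y)\otimes R$. It is the localization of $Y$ as a Nisnevich sheaf, and is again a motivic space \cite{AFH22}. It preserves fibre sequences of simply connected spaces and commutes with smooth base change. By \cite{Mor}, $\Omega^{2,1}$ lowers connectivity by at most one and acts on homotopy sheaves by a shift and a contraction. So it commutes with localization on $2$-connected spaces.

Following \cite{ABH23}, let $O(S^{a,b})$ be the smallest class of pointed motivic spaces which contains all $S^{a,b}\wedge X_+$ with $X$ smooth, and is closed under colimits and cofibre extensions. Its members are $(a-b-1)$-connected. We use the following three theorems.
\begin{enumerate}[label=(M\arabic*)]
\item If $Y\in O(S^{a,b})$ with $a-b\geq2$ and $b\geq2$, then the fibre of $Y\to\Omega^{2,1}\Sigma^{2,1}Y$ lies in $O(S^{c,2b})$, where $c=\min(2a-1,a+2b-1)$ \cite[Theorem~1]{ABH23}.\label{M1}
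\item If a bounded below motivic $S^1$-spectrum $\mathcal E$ becomes zero in $\SH(\Q)$, then $\Gm^{\wedge3}\wedge\mathcal E=0$. This is a special case of the conservativity of $\Gm$-stabilization \cite{BY,Bac23}.\label{M2}
\item A connective and effective $\mathcal E\in\SH(\Q)$ is zero if its integral motive vanishes and its real realization has no homology with $\Z[1/2]$-coefficients \cite[Conservativity Theorem~II]{Bac18}.\label{M3}
\end{enumerate}

\begin{definition}
A pointed presheaf of spaces $E$ is \emph{$R$-acyclic} if $\widetilde M(E;R)=0$ and the real realization of $E$ has no reduced homology with $R[1/2]$-coefficients.
\end{definition}

\begin{proposition}\label{prop:null}
Let $E$ be $R$-acyclic, and let $Y$ be the motivic space $\B\SL_n$ or $\B\Sp_n$. Then $\Map(X,Y_R)\to\Map(E\times X,Y_R)$ is an equivalence for every smooth scheme $X$.
\end{proposition}
\begin{proof}
The cofibres of $\B\SL_{s-1}\to\B\SL_s$ and $\B\Sp_{s-2}\to\B\Sp_s$ are Thom spaces of bundles of rank $s\geq2$. So $Y\in O(S^{4,2})$ by induction. Call a pointed presheaf $E'$ \emph{negligible} if $\Map_*(E'\wedge X_+,Y'_R)$ is contractible for all smooth $X$ and all $Y'\in O(S^{4,2})$. It suffices to show that $E$ is negligible. For then the evaluation map $\underline{\Map}(E,Y_R)\to Y_R$ has contractible fibre and a connected sheaf as target, so it is an equivalence.

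By \ref{M3} we have $\Sigma^\infty E\otimes R=0$. By \ref{M2}, the space $\Sigma^{6,3}E\wedge X_+$ has no reduced cohomology with coefficients in strictly $\A^1$-invariant sheaves of $R$-modules. The Postnikov tower of $Y'_R$ then shows that $\Sigma^{6,3}E$ is negligible.

We conclude by showing that $E'$ is negligible whenever $\Sigma^{2,1}E'$ is. Put $Y_0=Y'$, and let $Y_{j+1}$ be the fibre of $Y_j\to\Omega^{2,1}\Sigma^{2,1}Y_j$. By \ref{M1}, each $Y_j$ lies in a class $O(S^{a,b})$ with $b\geq2$ and $a-b\geq j+2$. In particular, $Y_j$ and $\Sigma^{2,1}Y_j$ lie in $O(S^{4,2})$. We have fibre sequences
\[
\Map_*(E'\wedge X_+,Y_{j+1,R})\to\Map_*(E'\wedge X_+,Y_{j,R})\to\Map_*(\Sigma^{2,1}E'\wedge X_+,(\Sigma^{2,1}Y_j)_R)
\]
with contractible base. So $\Map_*(E'\wedge X_+,Y'_R)\simeq\Map_*(E'\wedge X_+,\lim_jY_{j,R})$. The limit is contractible, because the connectivity of $Y_j$ tends to infinity and each smooth scheme has finite Nisnevich cohomological dimension.
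\end{proof}

\subsection{Real points}\label{sub:real}

The space $F(\R)$ has no reason to be acyclic at odd primes. Already $(G/N)(\R)$ is disconnected, with one orbit for each conjugacy class of real maximal tori; see \cite[\S4]{Ana}. We remove the unwanted orbits without changing anything over $\Q(i)$.

Let $X$ be a smooth affine $G$-scheme, and let $\Omega\subset X(\R)$ be open and $G(\R)$-stable. Let $X_\Omega\subset X$ be the subpresheaf of maps $X'\to X$ which send $X'(\R)$ into $\Omega$. It is $G$-stable, and agrees with $X$ on all schemes without real points.

\begin{lemma}\label{lem:cut}
The real realization of $X_\Omega$ is $\Omega$.
\end{lemma}
\begin{proof}
Cover $\Omega$ by subsets $\{f>0\}$ with $f\in\Q[X]$, and let $\widetilde X\to X$ be the disjoint union of the \'etale schemes $\{y^2=f,\ y\neq0\}$. The \v Cech nerve of $\widetilde X\to X$ maps to $X_\Omega$, and has real realization $\Omega$. After pullback along any map $X'\to X_\Omega$ from a smooth scheme, it becomes the \v Cech nerve of an \'etale cover of the real points of $X'$. So the map from the \v Cech nerve to $X_\Omega$ is an equivalence on real realizations, by universality of colimits.
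\end{proof}

Let $\theta(g)=(g^T)^{-1}$, and let $K\subset G(\R)$ be its group of fixed points. Thus $K$ is $\mathrm O(n)$ or $\mathrm U(m)$.

\begin{lemma}\label{lem:cartan}
Let $x,x'$ be chains of $\theta$-stable algebraic subgroups of $G_\R$. The inclusion of orbits $Kx\subset G(\R)x$ is a homotopy equivalence. If $x'\in G(\R)x$, then $x'\in Kx$.
\end{lemma}
\begin{proof}
Suppose that $gx=x'$, and write $g=\kappa\exp(\xi)$ with $\kappa\in K$ and $\xi$ symmetric. Applying $\theta$ shows that $\exp(2\xi)$ fixes $x$. The stabilizer is algebraic, so $\exp(t\xi)$ fixes $x$ for all real $t$, and $\kappa x=x'$. For $x'=x$, this shows that the stabilizer of $x$ in $G(\R)$ retracts onto its stabilizer in $K$, as $G(\R)$ retracts onto $K$.
\end{proof}

Let $T_K=\mathrm{SO}(2)^{\lfloor n/2\rfloor}$ be the standard maximal torus of $K$. Its centralizer in $G$ is a maximal torus defined over $\Q$, and so is a rational point of $G/N$. Let $\Omega$ be the $G(\R)$-orbit of this point. We put
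\[
E_0=(G/N)_\Omega,\qquad R_0=\Z[1/|W|].
\]

\begin{lemma}\label{lem:E0}
The presheaf $E_0$ is $R_0$-acyclic.
\end{lemma}
\begin{proof}
As $2$ is invertible in $R_0$, the claim about the motive can be checked over $\Q(i)$, where $E_0=G/N$. The motive of $G/T$ is a sum of motives $R_0(w)[2w]$. By Borel's presentation of its Chow ring, the summand of $W$-coinvariants is $R_0$, and this summand is $M(G/N;R_0)$. By Lemmas~\ref{lem:cut} and~\ref{lem:cartan}, the real realization is $K/N_K(T_K)=K^0/N_{K^0}(T_K)$. This space is acyclic once the order of the Weyl group of $K^0$ is inverted, and that order is a unit in $R_0$.
\end{proof}

\begin{proposition}\label{prop:Ep}
For every prime $p$ dividing $|W|$, the inclusion $E_0\to F$ factors $G$-equivariantly through a $\Z_{(p)}$-acyclic presheaf $E_p$.
\end{proposition}
\begin{proof}
Let $p=2$. By Theorem~\ref{thm:acyclic} and \ref{M3}, the spectrum $\Sigma^\infty F/2$ is zero. So $F(\R)$ is $\F_2$-acyclic. Its homology is finitely generated, so it is $\Q$-acyclic, and we can take $E_2=F$.

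Let $p$ be odd. A compact $p$-toral subgroup $P\subset K^0$ is \emph{stubborn} if $N_{K^0}(P)/P$ is finite and has no non-trivial normal $p$-subgroup. There are finitely many conjugacy classes of such groups. The homotopy colimit of the $K^0/P$ over their orbit category has a Borel construction with the mod $p$ homology of $\B K^0$ \cite[Theorem~1.4, Proposition~1.6]{JMO}. As $K^0$ is connected, this homotopy colimit is $\F_p$-acyclic. It is the nerve of the topological category of pointed orbits. Taking stabilizers defines a fully faithful functor, surjective with local sections, onto the topological poset of stubborn subgroups. So the nerve of this poset is $\F_p$-acyclic as well; compare \cite{Lib}.

Let $\mathcal X$ be this poset, with the maximal tori of $K^0$ added if they are not stubborn. In that case they are minimal elements. The link of a torus is then the poset of non-trivial radical $p$-subgroups of a Weyl group which has a non-trivial normal $p$-subgroup, and this poset is contractible \cite{Qui78,Dwy}. So $\mathcal X$ is $\F_p$-acyclic, and by finite generation it is $\Z_{(p)}$-acyclic. The group $K$ acts on the space $\mathcal X_r$ of $r$-chains with finitely many orbits.

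Every $P\in\mathcal X$ contains the identity component of its centralizer in $K$. Since $p$ is odd, $P$ has no non-trivial self-dual irreducible representation. For $K=\mathrm O(n)$ the centralizer is thus a product $\mathrm O(a)\times\prod\mathrm U(a_i)$, and the condition forces $a\leq1$ and $a_i=1$. For $K=\mathrm U(m)$ it is $\prod\mathrm U(a_i)$, so again $a_i=1$. In this case $P$ also contains the centre of $K$, which distinguishes the standard representation of $K$ from its dual. So the Zariski closure of $P$ in $G(\C)$ is regular. Its saturation $P^\bullet\in\Delta^\C$ is $\theta$-stable and defined over $\R$.

We claim that $P^\bullet$ determines $P$. The real form of $\alg(P)$ is a product of copies of $\C$ and at most one copy of $\R$, again because $p$ is odd. So $T(P)\cap K$ is the product of a compact torus and a group of order at most two that commutes with $P$. The product $P'$ of $P$ with this torus is $p$-toral and normalized by $N_K(P)$. We have $P'=P$. This is clear if $P$ is a maximal torus, and for stubborn $P$ it holds since $N_{P'}(P)/P$ is a normal $p$-subgroup of $N_{K^0}(P)/P$, non-trivial unless $P'=P$. So $P$ is the unique maximal $p$-toral subgroup of $P^\bullet\cap K$, as claimed.

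By \ref{F1}, we obtain $K$-equivariant injections $\mathcal X_r\to F_r(\R)$, compatible with faces. Let $\Omega_r=G(\R)\cdot\mathcal X_r$. It is open, being a union of orbits, and $\mathcal X_r\to\Omega_r$ is a homotopy equivalence by Lemma~\ref{lem:cartan}. Put $E_p=\colim_r(F_r)_{\Omega_r}$. It receives $E_0$, since $T_K^\bullet=C_G(T_K)$. Its real realization is $\Z_{(p)}$-acyclic by Lemma~\ref{lem:cut}. Over $\Q(i)$ it agrees with $F$, so its reduced $p$-local motive vanishes by Theorem~\ref{thm:acyclic}.
\end{proof}

\subsection{Unstable Adams operations for general linear and symplectic groups}

As $G$ is special, its \'etale and Nisnevich classifying spaces agree \cite{MV,HRZ}. More generally, the quotient stack of a $G$-scheme is its Nisnevich homotopy quotient. We write $[X/G]$ for the homotopy quotient of any $G$-presheaf $X$.

We define a sheaf $\mathcal Y$ over the stack $\B G$. For $G=\Sp_n$, let $Y$ be the motivic space $\B\Sp_n$ and $\mathcal Y=\B G\times Y$. For $G=\GL_n$, let $Y$ be the motivic space $\B\SL_n$, and let $\mathcal Y$ be the pullback of
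\[
\B G\xrightarrow{\ \det^q\ }\B\Gm\xleftarrow{\ \det\ }L_{\mathrm{mot}}\B\GL_n .
\]
The space $\B\Gm$ is motivic local and $L_{\mathrm{mot}}$ is locally cartesian \cite[\S2.1]{ABH23}, so the fibre of the right hand map is $Y$. In both cases $\mathcal Y\to\B G$ is locally trivial with fibre $Y$. Let $\mathcal Y_R$ be its fibrewise localization, and let $\Sec_R(X)$ be the space of sections of $\mathcal Y_R$ over $[X/G]$.

A point of $\Sec_\Z(\mathrm{pt})$ gives a self-map of $\B G$ in $\mathcal H(\Q)$ with the required determinant. By \ref{F2}, the torsor $\mathcal P$ gives a point $s_p\in\Sec_\Z(F)$ for each $p$ dividing $|W|$. By \ref{F3}, each $s_p$ restricts to the point $s\in\Sec_\Z(G/N)$ defined by $\varphi$.

\begin{theorem}\label{thm:glue}
There is a point $\Psi^q\in\Sec_\Z(\mathrm{pt})$ which agrees with $s$ in $\Sec_\Z(E_0)$, and with $s_p$ in $\Sec_{\Z_{(p)}}(E_p)$ for every $p$ dividing $|W|$.
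\end{theorem}
\begin{proof}
By descent along $\mathrm{pt}\to\B G$, the space $\Sec_R(X)$ is the limit of a cosimplicial space with terms $\Map(X\times G^j,Y_R)$. By Proposition~\ref{prop:null}, the map $\Sec_R(\mathrm{pt})\to\Sec_R(E)$ is therefore an equivalence whenever $E$ is $R$-acyclic.

Let $\Sol_R$ be the fibre of $\Sec_R(\mathrm{pt})\to\Sec_R(E_0)$ over $s$. By Lemma~\ref{lem:E0}, both $\Sol_{R_0}$ and $\Sol_\Q$ are contractible. By Proposition~\ref{prop:Ep}, we have $\Sec_{\Z_{(p)}}(\mathrm{pt})\simeq\Sec_{\Z_{(p)}}(E_p)$, so $s_p$ defines a point of $\Sol_{\Z_{(p)}}$.

The ring $\Z$ is the homotopy fibre product over $\Q$ of $R_0$ and the finitely many rings $\Z_{(p)}$ with $p$ dividing $|W|$. The long exact sequence of homotopy sheaves shows that $Y$ is the corresponding fibre product of its localizations. The same then holds for $\mathcal Y$, for its spaces of sections, and for $\Sol_\Z$. Hence
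\[
\Sol_\Z\simeq\textstyle\prod_{p\,\mid\,|W|}\Sol_{\Z_{(p)}},
\]
and we let $\Psi^q$ be the point given by the $s_p$.
\end{proof}

To identify $\Psi^q$ in Hermitian K-theory we need a computation with representations. Exterior powers make $\GW^\pm(\Rep(H))$ a pre-$\lambda$-ring for every linear algebraic group $H$, and the $\psi^a$ are the associated additive operations \cite{FH,HRZ}. The class $v$ of the standard representation of $\Sp_2$ satisfies $\lambda_t(v)=1+vt+t^2$. Hence $\psi^{a+1}(v)=v\,\psi^a(v)-\psi^{a-1}(v)$, starting from $\psi^0(v)=2$ and $\psi^1(v)=v$.

\begin{lemma}\label{lem:dickson}
We have $\psi^q(v)=\varphi^*v$ in $\GW^-(\Rep(N_2))$.
\end{lemma}
\begin{proof}
The group $N_2$ is generated by the torus and $J$. For $a\in\Z$, let $V_a$ have a basis $x,y$ of weights $a$ and $-a$, consisting of isotropic vectors with $\langle x,y\rangle=1$. For odd $a$, let the form be alternating, with $Jx=-y$ and $Jy=x$. For even $a$, let it be symmetric, with $Jx=y$ and $Jy=x$. Then $v=[V_1]$ and $\varphi^*v=[V_q]$, and $V_{-a}$ is isometric to $V_a$.

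In $V_a\otimes V_1$, the pairs $(x\otimes x,\,y\otimes y)$ and $(y\otimes x,\,\pm x\otimes y)$ span mutually orthogonal copies of $V_{a+1}$ and $V_{1-a}$. The sign is $(-1)^a$. So $v[V_a]=[V_{a+1}]+[V_{a-1}]$ for $a\geq1$, and $v[V_0]=2v$. The differences $d_a=[V_a]-\psi^a(v)$ thus satisfy $d_1=0$, $vd_0=0$ and $d_{a+1}=vd_a-d_{a-1}$. It follows that $d_a=\pm d_0$ for even $a$, and $d_a=0$ for odd $a$.
\end{proof}

\begin{corollary}\label{cor:main}
Theorem~\ref{thm:intro} holds. Moreover, let $G$ be $\GL_n$ or $\Sp_n$, and let $X$ be a smooth $\Q$-scheme without real points. Then $\Psi^q$ sends the class in $[X,\B G]$ of any $N$-torsor to the class of its pushout along $\varphi$.
\end{corollary}
\begin{proof}
Let $q$ be prime to $|W|$, and take $\Psi^q$ from Theorem~\ref{thm:glue}. If $X(\R)$ is empty, then every map $X\to\B N$ factors through $[E_0/G]$. This proves the last assertion. The splitting principle shows that $\K_0(\B G)$ injects into $\K_0(\B T_{\Q(i)})$, which is the limit of the groups $\K_0$ of products of projective spaces over $\Q(i)$. There $(\Psi^q)^*V$ is the sum of the $q$-th powers of the weights of $V$. So $(\Psi^q)^*[V]=\psi^q[V]$. For $\GL_n$, the map $\Psi^q$ lies over the $q$-th power map of $\B\Gm$. Its restriction to the fibres is the required self-map of $\B\SL_n$.

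Let $G=\Sp_n$. By \cite{PW} and \cite[\S3.3]{HRZ}, Hermitian K-theory is represented by a motivic spectrum, the group $\GW^-(\B\Sp_n)$ injects into $\lim_j\GW^-((\HP^j)^m)$, and $\GW^\pm((\HP^j)^m)$ is a free $\GW^\pm(\Q)$-module. These groups have no odd torsion. So it suffices to prove $(\Psi^q)^*[V]=\psi^q[V]$ on $(\HP^j)^m$ after localizing at $2$. By the splitting principle of \cite{Ana}, there is a smooth scheme $X\to(\HP^j)^m$ over which the universal $\Sp_2^m$-torsor reduces to $N_2^m$, and such that pullback to $X$ is injective for every representable cohomology theory. The map from $Y$ to $2$-local Hermitian K-theory given by $[V]$ factors through $Y_{\Z_{(2)}}$. Since $E_2=F$ contains $G/N$, Theorem~\ref{thm:glue} shows that $(\Psi^q)^*[V]=[\varphi^*V]$ on $X$ after localizing at $2$. The restriction of $V$ to $N_2^m$ is an orthogonal sum of standard representations, so the claim follows from Lemma~\ref{lem:dickson}.

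Conversely, suppose that a map as in Theorem~\ref{thm:intro} exists. Its complex realization acts on $H^{2i}(\B G(\C);\Q)$ by $q^i$, as the components of the Chern character of $V$ generate the cohomology ring. By Ishiguro's theorem \cite{Ish}, $q$ is prime to $|W|$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:intro}]
The case $n=1$ is clear. For a smooth affine $\Q$-scheme $X$, the set $[X,\B G]$ is the set of isomorphism classes of $G$-torsors on $X$ \cite{Mor,AHW17,AHW18}. So Theorem~\ref{thm:intro} defines the operation on smooth algebras.

Every $G$-torsor over a commutative $\Q$-algebra is pulled back from a smooth affine scheme. One can use the scheme of idempotent matrices of some size and rank $n$, together with a non-degenerate alternating form on the image in the symplectic case. We define $\Psi^q$ by pulling back from such a model. Given two models $X$ and $X'$, the scheme of isomorphisms between the two torsors over $X\times X'$ is a third smooth affine model which maps to both. So the result is independent of the model and compatible with base change. The stated identities are pulled back from the model.
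\end{proof}

\begin{example}
Let $G=\Sp_2$, so that $\B G=\HP^\infty$. Let $H^\pm$ be the hyperbolic planes and $b=v-H^-$ the first Borel class. For odd $q$, put $q^*=(-1)^{(q-1)/2}q$. The derivative of the polynomial $\psi^q(v)$ is even in $v$, with values $q^*$ at $0$ and $q^2$ at $2$. Since $(H^-)^2=2H^+$, we get a self-map of $\HP^\infty$ over $\Q$ with
\[
(\Psi^q)^*b=\Bigl(q^*+\frac{q^2-q^*}{2}\,H^+\Bigr)b+(\text{higher powers of }b).
\]
Its degree in $\GW(\Q)$ has rank $q^2$ and signature $q^*$. For $q=3$ we have $\psi^3(v)=[\Sym^3V]-[V]$ in $\K_0$. So for every projective module $P$ of rank two with trivial determinant over a $\Q$-algebra, $\Sym^3P$ is stably isomorphic to $P\oplus P'$ for a projective module $P'$ of rank two.
\end{example}

\subsection{Towards other groups and base schemes}

We have used that $G$ is special in two ways. It makes all twisted forms of $F$ locally isomorphic to $F$, and it makes the \'etale classifying space connected. For a group such as $\mathrm{Spin}_n$, one would need acyclicity for every twisted form, and a replacement for Proposition~\ref{prop:null} on every component. We do not know how to prove either.

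The assumption on the characteristic enters through the comparison with $G(\C)$ and through the results quoted in Section~\ref{sub:null}. The matrices in $U$ only have denominators at $p$, so it is natural to ask whether $\Psi^q$ exists over $\Z[1/|W|]$. Finally, we make no claim of uniqueness. In particular we have not compared $\Psi^q\circ\Psi^{q'}$ with $\Psi^{qq'}$ beyond their classes in K-theory and Hermitian K-theory, and we have only identified $\Psi^q$ on sums of line bundles over schemes without real points.

\end{document}
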